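\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Compact packings of Euclidean space\\ with two or more sizes of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study packings of $\R^d$ whose contact graph is the edge graph of a tiling by simplices. For two radii $1$ and $r<1$ and $d\ge4$, we prove that there are exactly two such packings. They are obtained from the lattices $D_4$ and $E_8$, and both have $r=\sqrt2-1$. For any fixed number of sizes, we prove that only finitely many sets of radii occur, up to scale, if $d=3$ or $d\ge9$. For $d>10^5$ none occur.
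\end{abstract}

\section{Introduction}

A packing of $\R^d$ by balls is called compact if the segments joining the centers of tangent balls are the edges of a locally finite, face-to-face tiling of $\R^d$ by simplices. Suppose that the radii are $1$ and $r<1$, and that both occur. Kennedy \cite{ken} showed that nine values of $r$ are possible in the plane, and Fernique \cite{fer2} showed that only $\sqrt2-1$ is possible in $\R^3$. We settle all the remaining dimensions. Compact packings with two sizes exist only for $d=4$ and $d=8$, and in each of these dimensions the packing is unique.

One can also allow $n$ sizes, the largest being $1$. For $n=3$ there are $164$ sets of radii in the plane \cite{fhs} and four in $\R^3$ \cite{fer3}. Messerschmidt \cite{mes} proved that in the plane the number is finite for every $n$. Kikianty and Messerschmidt \cite{km} conjectured the same for every $d\ge2$, and proved it under an extra hypothesis on the arrangement of the neighbors of each ball. We prove their conjecture for $d=3$ and for all $d\ge9$, and we show that in high dimensions there are no compact packings with finitely many sizes. We do not settle the conjecture for $4\le d\le8$ and $n\ge3$. Table \ref{tab} collects the results.

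\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}\hline
dimension & values of $r$ for two sizes & sets of $n\ge3$ radii\\ \hline\hline
$2$ & nine \cite{ken} & finitely many \cite{mes}\\ \hline
$3$ & $\sqrt2-1$ \cite{fer2} & finitely many\\ \hline
$4,\ 8$ & $\sqrt2-1$ & finiteness open\\ \hline
$5,\ 6,\ 7$ & none & finiteness open\\ \hline
$9\le d\le10^5$ & none & finitely many\\ \hline
$d>10^5$ & none & none\\ \hline
\end{tabular}
\caption{Radii that allow compact packings. Statements without a citation are proved in this paper.}
\label{tab}
\end{center}
\end{table}

All our restrictions follow from the existence of a \emph{contact triangulation}. By this we mean a locally finite triangulation of $\R^d$ whose vertices are the centers and each of whose edges joins tangent balls. They therefore also apply to the slightly stricter definition of compactness in \cite{km}. We identify a face with its set of balls. A \emph{simplex} has $d+1$ balls, a \emph{facet} has $d$, and a \emph{ridge} has $d-1$.

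\section{Dimensions and values of $r$ that allow compact packings}
\label{values}

\begin{theorem}\label{two}
Let $d\ge4$. If $\R^d$ has a compact packing with the two radii $1$ and $r<1$, then $d=4$ or $d=8$, and $r=\sqrt2-1$.
\end{theorem}

As in \cite{ken,fer2}, the constraint on $r$ is that the angles around a ridge add up to $2\pi$. To treat all dimensions together, we apply it first to simplices with as many balls of one size as possible. We begin with some formulas that hold for arbitrary radii.

\step{Tangent balls.}
We use the classical Lorentzian coordinates. Give $\R\times\R^d\times\R$ the form
\[
(y,x,z)\cdot(y',x',z')=x\cdot x'-\tfrac12(yz'+y'z),
\]
of signature $(d+1,1)$. A ball with center $x_i$ and radius $r_i=1/\kappa_i$ is represented by the unit vector $b_i=\kappa_i(1,x_i,|x_i|^2-r_i^2)$. Distinct balls of a packing have $b_i\cdot b_j\le-1$, with equality when they are tangent. The isotropic vector $\omega=(0,0,-2)$ satisfies $b_i\cdot\omega=\kappa_i$.

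For a face $\tau$ with $m\ge3$ balls, put
\[
T_\tau=\sum_{i\in\tau}\kappa_i,\qquad D_\tau=T_\tau^2-(m-2)\sum_{i\in\tau}\kappa_i^2 .
\]
The Gram matrix of $\tau$ has signature $(m-1,1)$, so its orthogonal complement $\tau^\perp$ is Euclidean of dimension $d+2-m$. If a ball $a$ is tangent to all balls of $\tau$, then
\[
b_a=\frac1{m-2}\sum_{i\in\tau}b_i+\lambda e_a,\qquad \lambda^2=\frac{2(m-1)}{m-2},
\]
for a unit vector $e_a\in\tau^\perp$. For two such balls,
\begin{equation}\label{code}
e_a\cdot e_c\le\frac1{m-1},\quad\hbox{with equality when they are tangent.}
\end{equation}
The projection $\omega_\tau$ of $\omega$ to $\tau^\perp$ satisfies
\begin{equation}\label{proj}
|\omega_\tau|^2=\frac{D_\tau}{2(m-2)},\qquad \lambda e_a\cdot\omega_\tau=\kappa_a-\frac{T_\tau}{m-2}.
\end{equation}
The vectors orthogonal to both $\tau$ and $\omega$ are the vectors $(0,\nu,2\nu\cdot x_0)$, where $x_0$ lies in the affine hull of $\tau$ and $\nu$ is normal to it. They form a hyperplane of $\tau^\perp$, so $\omega_\tau\ne0$ and $D_\tau>0$. The component of $\lambda e_a$ in this hyperplane corresponds to $\kappa_a\nu_a$, where $\nu_a$ is the perpendicular from the affine hull to $x_a$. Now (\ref{code}) and (\ref{proj}) give, for tangent $a$ and $c$,
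\begin{equation}\label{normal}
\kappa_a^2|\nu_a|^2=\frac{2D_{\tau\cup a}}{D_\tau},\qquad
\kappa_a\kappa_c\,\nu_a\cdot\nu_c=\frac{2}{D_\tau}\Big(2\kappa_a\kappa_c-\sum_{i\in\tau}(\kappa_i-\kappa_a)(\kappa_i-\kappa_c)\Big).
\end{equation}

\step{The angles around a ridge.}
Suppose now that there are two sizes. Rescale so that small balls have curvature $1$ and large balls have curvature $r$, and let $u=1-r$. The balls that complete a ridge to facets form a cyclic \emph{sequence} in the letters $\Sm$ (small) and $\Lg$ (large). Let $\alpha,\beta,\gamma$ be the dihedral angles belonging to consecutive letters $\Sm\Sm$, $\Sm\Lg$, $\Lg\Lg$. For a ridge with $p$ small and $q$ large balls, put
\[
H=2p+2qr^2-pqu^2,\qquad A=2-qu^2,\qquad C=2r^2-pu^2 .
\]
Then $AC=4r^2-u^2H$. The ridge has $D=H$, its two kinds of facets have $D=H+A$ and $H+C$, and its three kinds of simplices have $D=H+2A$, $H+A+C-u^2$ and $H+2C$. By (\ref{normal}),
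\begin{equation}\label{angles}
\cos\alpha=\frac{A}{H+A},\quad \cos\beta=\frac{2r}{\sqrt{(H+A)(H+C)}},\quad \cos\gamma=\frac{C}{H+C}.
\end{equation}
Thus $\beta$ is acute. Since $H-(d-1)C=2p(1-r^2)+p^2u^2\ge0$, we also have
\begin{equation}\label{gamma}
\gamma\ge\arccos(1/d)>75.5^\circ .
\end{equation}
The dihedral angle $\arccos(1/d)$ of a regular simplex lies strictly between $2\pi/5$ and $\pi/2$. So regular simplices alone cannot surround a ridge.

\begin{lemma}\label{flip}
Fix one of the two sizes. Let $t$ be the largest number of balls of this size in a simplex, and suppose $t\le d-1$. Then all ridges with $t$ such balls are surrounded by the same number $N$ of balls, all of the other size. If $N=3$, then $t\ge2$, and the packing has another contact triangulation in which the simplices with $t$ such balls are replaced by simplices with $t-1$.
\end{lemma}

\proof The first claim follows from maximality, since all the dihedral angles involved are equal. Let $N=3$, and let $\sigma$ be a simplex whose balls of the fixed size form a face $\tau$ with $|\tau|=t$. For any two balls $a,a'\in\sigma\setminus\tau$, the ridge $\sigma\setminus\{a,a'\}$ lies in three simplices. So one ball $c$ lies across all the facets $\sigma\setminus a$ with $a\notin\tau$.

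The $d+2$ balls of $K=\sigma\cup c$ are mutually tangent. In the affine dependence among their centers, the balls outside $\tau$ have coefficients of one sign, since $a$ and $c$ lie on opposite sides of $\sigma\setminus a$. The balls of $\tau$ have equal coefficients by symmetry, and hence the other sign. So the convex hull of $K$ has the two triangulations $\{K\setminus a:a\notin\tau\}$ and $\{K\setminus i:i\in\tau\}$, which agree on its boundary. The first is the star of $\tau$.

These stars have disjoint interiors, so we may switch them all at once. If $t\ge2$, no vertex is lost. If $t=1$, we would obtain a triangulation by regular simplices, which is impossible. \qed

\begin{lemma}\label{solve}
Let $X\ge4$, and let $i\ge0$ and $j\ge1$ be integers with
\[
i\arccos(1/X)+2j\arccos(1/\sqrt X)=2\pi .
\]
Then $(X,i,j)=(4,0,3)$ or $(8,1,2)$, or else $4<X<5$.
\end{lemma}

\proof The two angles lie in $(75.5^\circ,90^\circ)$ and $[60^\circ,90^\circ)$. So $(i,j)$ is $(0,3)$, $(1,2)$ or $(3,1)$. The left side increases with $X$. In the first two cases it equals $2\pi$ at $X=4$ and $X=8$. In the third it is about $346.6^\circ$ at $X=4$ and $362.3^\circ$ at $X=5$. \qed

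The \emph{type} of a simplex is its number of large balls. The types of adjacent simplices differ by at most one, so the types that occur form an interval $[Q_{\min},Q_{\max}]$. Choose a contact triangulation with $Q_{\min}$ as large as possible and, subject to this, with $Q_{\max}$ as small as possible.

\step{Case 1: $Q_{\min}\ge2$.}
Let $Q=Q_{\min}$ and $P=d+1-Q\ge1$. A ridge with $P$ small balls has $N\gamma=2\pi$. By (\ref{gamma}) we have $N\le4$, and Lemma \ref{flip} excludes $N=3$. Hence $\gamma=\pi/2$, that is, $Pu^2=2r^2$.

Delete one small and one large ball from a simplex of type $Q$. The resulting ridge has
\[
C=u^2,\qquad H+A=2P,\qquad H+C=u^2X,\quad\hbox{where } X=Q+\frac{2(P-1)}{u^2}.
\]
So $\cos\gamma=1/X$ and $\cos\beta=1/\sqrt X$. Its sequence contains $\Sm$ but not $\Sm\Sm$, so its angle sum has the form in Lemma \ref{solve}. If $P\ge2$, then $u\le1/2$ and $X\ge10$, which is impossible. Therefore $P=1$ and $X=d$. It follows that $d=4$ or $8$, and $u^2=2r^2$ gives $r=\sqrt2-1$.

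\step{Case 2: $Q_{\min}\le1$.}
We will reach a contradiction in three steps.

\emph{Step 1: the value of $r$.} Take a simplex of type $1$ and delete two small balls. The resulting ridge has $q=1$, and its sequence contains $\Sm\Sm$. Here
\[
\frac1{\cos\alpha}=d-1+\frac{2r^2}{2-u^2},\qquad H+A\ge2dr,\qquad H+C\ge2dr .
\]
So $\alpha$ is acute and exceeds $\arccos(1/(d-1))$, while $\beta,\gamma\ge\arccos(1/d)$.

A sequence of length at least $5$ is therefore impossible for $d\ge5$. For $d=4$ it must be $\Sm\Sm\Sm\Sm\Sm$, because $3\alpha+2\beta>3(70.5^\circ)+2(75.5^\circ)>360^\circ$. Then $\alpha=72^\circ$, which gives $r=1/\sqrt5$. But now consider a ridge of the same simplex with no large ball. Its angles are $\alpha\approx75.52^\circ$, $\beta\approx82.24^\circ$ and $\gamma\approx95.41^\circ$, and its sequence contains both letters. Four or fewer angles add up to at most $2\beta+2\gamma<356^\circ$, and five add up to more than $377^\circ$. So this case does not arise.

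Thus the sequence has length at most $4$. One of its angles is not acute, so it is $\Sm\Sm\Lg\Lg$. In particular $Q_{\max}\ge3$. By (\ref{angles}),
\begin{equation}\label{half}
\tan^2\frac\alpha2=\frac H{H+2A},\qquad \tan^2\frac\gamma2=\frac H{H+2C}.
\end{equation}
The equation $\cos\beta=-\cos\frac{\alpha+\gamma}2$ therefore reads $4r=H-\sqrt{(H+2A)(H+2C)}$. Squaring and using $AC=4r^2-u^2H$, we get $A+C=2u^2-4r$, or
\begin{equation}\label{special}
(d-1)u^2=8r .
\end{equation}
Put
\[
\rho=\frac{d-1}4=\frac{2r}{u^2},\qquad Q^*=\frac2{u^2}+\rho=\frac{d+1+\sqrt{2d+2}}2 .
\]
For a ridge with any number $q$ of large balls, let $\xi=Q^*-q-1$ and $W=\sqrt{\xi^2+(d-3)/2}$. Then
\begin{equation}\label{xi}
A=u^2(1-\rho+\xi),\qquad C=u^2(1-\rho-\xi),\qquad H=u^2W^2 .
\end{equation}
In particular, a simplex of type $Q$ has $D=u^2(Q^*-Q)^2$.

\emph{Step 2: $Q_{\max}\ge d$.} Suppose that $Q=Q_{\max}\le d-1$, and let $P=d+1-Q$. A ridge with $Q$ large balls has $N\alpha=2\pi$. By (\ref{xi}),
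\[
H-(d-3)A=u^2(\xi-2\rho+1)^2 .
\]
So $\cos\alpha\le1/(d-2)$, with strict inequality if $\xi$ is irrational. For $d\ge6$ this gives $N\le4$. For $d=4,5$ it gives $N\le5$, and $N\ne5$ because $\cos\alpha$ lies in $\mathbb Q(\sqrt{10})$ or $\mathbb Q(\sqrt3)$. Lemma \ref{flip} and the choice of the triangulation exclude $N=3$.

Hence $N=4$ and $Qu^2=2$. By (\ref{special}), $r$ is rational, so $u=1/k$ and $Q=2k^2$ for an integer $k\ge2$. Delete one ball of each size from a simplex of type $Q$. As in Case 1, the resulting ridge has $\cos\alpha=1/X$ and $\cos\beta=1/\sqrt X$, now with
\[
X=P+2(Q-1)r^2/u^2\ge14 .
\]
Its sequence contains $\Lg$ but not $\Lg\Lg$. This contradicts Lemma \ref{solve}.

\emph{Step 3: the flattest simplex.} The integer $Q$ nearest to $Q^*$ lies between $1$ and $d$, so type $Q$ occurs. Since $D>0$, the number $Q^*$ is not an integer. Thus $d\ne7$, and $Q^*$ is irrational. Consider any ridge with $q=Q-1$ whose sequence contains both letters; such ridges exist. It has $0<|\xi|<1/2$.

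If the sequence contained $\Sm\Lg\Sm$ or $\Lg\Sm\Lg$, the two outer balls would be mirror images in a facet. By (\ref{normal}), the squared ratio of their distance from the hyperplane of that facet to their radius is $2\xi^2/(\xi^2\pm\xi+\rho)$. This is less than $1$ because $\xi^2+|\xi|<3/4\le\rho$, so they would overlap. Hence every run of equal letters has length at least two.

Let $\theta$ be the larger and $\theta'$ the smaller of $\alpha$ and $\gamma$. From (\ref{angles}), (\ref{half}) and (\ref{xi}),
\[
\tan\frac\theta2=\frac W{1-|\xi|},\qquad \tan\frac{\theta'}2=\frac W{1+|\xi|},\qquad 2\beta=\theta-\theta' .
\]
Suppose that there are $j\ge1$ runs of each letter, and that $\theta$ occurs $i$ times and $\theta'$ occurs $i'$ times. Then $i,i'\ge j$, and the angle sum is
\begin{equation}\label{last}
l\theta+l'\theta'=2\pi,\qquad l=i+j\ge2,\quad l'=i'-j\ge0 .
\end{equation}
If $d\ge9$, then $W>\sqrt3$, and concavity of the arctangent gives
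\[
2\theta+\theta'\ge3\pi-6\arctan(1/W)>2\pi>2\theta .
\]
So (\ref{last}) has no solution. In the remaining dimensions the angles are
\[
\begin{array}{|c|c|c|c|c|}\hline
d&4&5&6&8\\ \hline
\theta&75.52^\circ&109.47^\circ&127.64^\circ&138.17^\circ\\ \hline
\theta'&66.72^\circ&78.46^\circ&86.06^\circ&99.41^\circ\\ \hline
\end{array}
\]
Every choice of $l,l'$ misses $360^\circ$ by more than $8^\circ$, except for $d=4$ and $(l,l')=(3,2)$.

In this last case $q=3$, $\theta=\gamma$, $j=1$ and $i=2$. So every ridge of three large balls whose sequence contains both letters has exactly one run of large balls, of length three. In particular there is a simplex $\sigma$ of type $5$. No ridge of $\sigma$ is surrounded by regular simplices alone. Hence, of any two facets of $\sigma$, exactly one has a large ball on its other side. This is impossible for three facets, and Theorem \ref{two} is proved.

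\section{The compact packings}

The cells of the Delaunay tiling of $D_4$ are regular cross-polytopes. Those of $E_8$ are regular cross-polytopes and regular simplices \cite{cs}. Scale either lattice to have minimal distance $2$. Put a ball of radius $1$ at each lattice point, and a ball of radius $\sqrt2-1$ at the center of each cross-polytope.

Each small ball touches exactly the $2d$ large balls of its cell. The small centers are midpoints of pairs of lattice points, so they are at least $1>2(\sqrt2-1)$ apart. Dividing each cross-polytope into $2^d$ simplices at its center shows that the packing is compact. These fillings of deep holes are classical. The new assertion is that there is nothing else.

\begin{theorem}
Up to similarity, these are the only compact packings with two sizes in dimensions $d\ge4$.
\end{theorem}

We are in Case 1 above, so a simplex contains at most one small ball. Take the radii to be $1$ and $\sqrt2-1$. The edges of a simplex at a small center are orthogonal and have length $\sqrt2$, and the neighboring simplices at that center are its mirror images. So the star of a small ball is a regular cross-polytope. The large centers are thus the vertices of a face-to-face tiling by regular cross-polytopes and regular simplices of edge $2$. Each cell is determined by one of its facets, the side on which it lies, and its kind.

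\step{Possible packings for $d=4$:}
By Lemma \ref{solve}, every ridge of this tiling lies in three cross-polytopes and no simplex. All cells are cross-polytopes, and one of them determines the tiling.

\step{Possible packings for $d=8$:}
By Lemma \ref{solve}, every ridge lies in one simplex and two cross-polytopes. So all neighbors of a simplex are cross-polytopes, and the neighbors of a cross-polytope across two adjacent facets are of different kinds. Thus a cell and one of its neighbors determine all its other neighbors, and a single simplex determines the tiling.

\section{More than two sizes}

\begin{theorem}\label{finite}
Let $d=3$ or $d\ge9$, and fix $n$. Up to scale, only finitely many sets of $n$ radii occur in compact packings of $\R^d$.
\end{theorem}

Label the sizes $1,\dots,n$ in increasing order. We attach to each packing some local data that determine its radii up to scale, and we show that these data have only finitely many possible values.

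\step{Dimension 3: the data determine the radii.}
The data are the labelled edges that occur, each with the cyclic sequence of labels around it. We use the following result of Xu \cite{xu}, which builds on work of Cooper and Rivin \cite{cr} and Glickenstein \cite{gl}. Let $\Omega_i$ be the solid angles of the tetrahedron spanned by four mutually tangent balls with radii ${\bf r}=(r_i)$. They extend continuously to all of $(0,\infty)^4$ as the gradient of a concave $C^1$ function. At a nondegenerate tetrahedron, the Hessian of this function has kernel $\R{\bf r}$. Consequently two nondegenerate tetrahedra satisfy
\begin{equation}\label{mono}
\sum_i(\Omega_i'-\Omega_i)(r_i'-r_i)\le0,
\end{equation}
with equality only if their radii are proportional.

Suppose that two packings have the same data. On the triangulation of the first, give each vertex both its radius $r_i$ and the radius $r_i'$ that its label has in the second. For both assignments the tetrahedra are nondegenerate and the dihedral angles around each edge add up to $2\pi$. So in both cases the solid angles at each vertex add up to $4\pi$.

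Call a tetrahedron bad if the two assignments are not proportional on it. Only bad tetrahedra have nonzero terms in (\ref{mono}). Let $h$ exceed all edge lengths, and let $b(k)$ count the bad tetrahedra contained in the ball of radius $kh$ about the origin. The sum of $(\Omega_i'-\Omega_i)(r_i'-r_i)$ over all corners at vertices in this ball is zero. There are finitely many labelled tetrahedra, so (\ref{mono}) gives
\[
c\,b(k)\le b(k+1)-b(k)
\]
for a constant $c>0$. Since $b(k)=O(k^3)$, no tetrahedron is bad. Hence $r_i'/r_i$ is constant.

\step{Dimension 3: the radii are comparable.}
Let $e_a$ be the unit vector from the center of a ball $v$ towards a neighbor $a$, and let $t_a=r_a/(r_v+r_a)$. The law of cosines gives
\begin{equation}\label{chord}
|e_a-e_c|\ge2\sqrt{t_at_c},\quad\hbox{with equality when $a$ and $c$ are tangent.}
\end{equation}
If the ratios of radii are bounded, then so are the numbers of neighbors, and there are finitely many possible data. It remains to bound these ratios. As in \cite{mes}, we consider a gap between consecutive sizes.

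Suppose that the ratios are unbounded along a sequence of packings, each with smallest radius $1$. Pass to a subsequence in which the first $m$ radii, called small, are at most a constant $M$, while the others, called large, are at least $2K$ with $K\to\infty$. Small balls have boundedly many neighbors. So we may assume that the data for edges with a small endpoint are the same in all the packings. The constants below do not depend on the position in the sequence.

Choose a large ball $v$ with a small neighbor, and let $\epsilon=1/r_v$. Its link triangulates the unit sphere. Small vertices have $\epsilon/2\le t\le M\epsilon$, and large ones have $t\ge K\epsilon$. For large $K$, (\ref{chord}) and the triangle inequality exclude a triangle with two large vertices and one small vertex. By connectedness, every triangle has at most one large vertex.

The caps of chordal radius $\sqrt{K\epsilon t_a}$ about the large vertices $a$ do not overlap, so $\epsilon\sum_a t_a\le4/K$. The triangles at $a$ lie in a cap of chordal radius $2\sqrt{M\epsilon t_a}$, and their small vertices are at least $\epsilon$ apart. So the triangles with a large vertex have total area $O(1/K)$, and their number is $O(1/(K\epsilon^2))$. Each remaining triangle has area $O(\epsilon^2)$. There are therefore at least $c/\epsilon^2$ triangles, for a constant $c>0$.

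Now replace each spherical triangle by the one that its labels, with that of $v$, determine in the first packing of the sequence. This is possible because every triangle has a small vertex. The new areas are bounded below by a positive constant, and the angle sum at each small vertex is still $2\pi$. If $\Theta_a$ is the new angle sum at a large vertex, the Gauss--Bonnet formula gives the total area as
\[
4\pi+\sum_a(\Theta_a-2\pi)\le4\pi+O(1/(K\epsilon^2)).
\]
This is $o(1/\epsilon^2)$, a contradiction. The case $d=3$ is proved.

\step{Dimension at least 9: the links are rigid.}
Let $s=1/(d-3)\le1/6$. The link of a face $\tau$ with $d-2$ balls is a triangulated $2$-sphere. By (\ref{code}), it is \emph{realized} by unit vectors in $\tau^\perp\cong\R^4$ whose products equal $s$ on edges and are at most $s$ on other pairs. We claim that only finitely many products can occur in such realizations.

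Bachoc and Vallentin \cite{bv} proved that ten unit vectors in $\R^4$ with products at most $1/6$ form the Petersen code, whose products are $1/6$ and $-2/3$. This proves the claim for spheres with at least ten vertices. For smaller spheres we use the next lemma. It adapts to the sphere $S^3$ the zero-sum cycle theorem of Gallet, Grasegger, Legersk\'y and Schicho \cite{ggls}, and the proof follows their coloring idea.

\begin{lemma}\label{even}
Let $ijk$ and $ijl$ be adjacent triangles of a triangulated $2$-sphere. If $e_k\cdot e_l$ takes infinitely many values over its realizations, then the edge $ij$ lies on an induced cycle of even length.
\end{lemma}

\proof Fix $e_i,e_j,e_k$. The complex solutions of the equations for the lengths and the edges contain an algebraic curve on which $e_k\cdot e_l$ is not constant. Expand the vectors in Laurent series at a pole of this function. Call a vertex bounded if its vector has no pole, and denote the limit by $\bar e$. The leading coefficient of an unbounded vertex is isotropic. It is orthogonal to the limits of its bounded neighbors and to the leading coefficients of its unbounded neighbors.

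Let $z$ be the leading coefficient of $e_l$. Color a vertex red if it is bounded and $\bar e\cdot z=0$. Color it blue if it is unbounded with leading coefficient proportional to $z$. In a triangle with a red vertex $p$ and a blue vertex, the third vertex is red or blue. Indeed, if it is bounded then it is red. If it is unbounded, we use the fact that orthogonal isotropic vectors in the nondegenerate $3$-space $\bar e_p^{\,\perp}$ are proportional.

Consider the edges with two red endpoints that lie in exactly one triangle with a blue vertex. Around a red vertex, each run of blue neighbors has a red neighbor at both ends. So these edges form a graph with even degrees. This graph contains $ij$, so $ij$ lies on a red cycle. A shortest red cycle through $ij$ is induced.

The red limits give unit vectors in the nondegenerate plane $z^\perp/\mathbb Cz$. Along an edge they differ by a rotation through $\pm\arccos s$. An odd red cycle would make $\arccos s$ a rational multiple of $\pi$. This is impossible, because $2s$ is not an algebraic integer. \qed

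\begin{lemma}\label{nine}
A triangulated $2$-sphere with at most nine vertices has finitely many realizations up to isometry.
\end{lemma}

\proof A unit vector with prescribed products against three independent vectors has at most two positions. A $3$-cycle that is not a face splits the sphere into two smaller ones, and their realizations can be glued in at most two ways. By induction, and since the tetrahedron is rigid, we need only treat $4$-connected triangulations. There are $1,1,2,4$ of these on $6,7,8,9$ vertices \cite{bm}. The eight graphs below have distinct degree sequences, so they are all of them.

Suppose that $B\cdot B'=\xi$ and that $B,B'$ have at least two common neighbors. These lie on a circle of squared radius $\varrho^2=1-2s^2/(1+\xi)$. Adjacent ones subtend an angle $\psi$ with $\sin^2(\psi/2)=(1-s)/(2\varrho^2)$. Distinct vertices have distinct vectors, so a path of common neighbors cannot reverse direction. If the path has $k$ edges, the product of its ends is
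\[
F_k(\xi)=1-(1-s)\frac{\sin^2(k\psi/2)}{\sin^2(\psi/2)},
\]
a rational function of $\xi$ of degree $k-1$.

(a) Take the bipyramid over a $k$-gon, $4\le k\le7$, with apexes $B,B'$. Then $F_k(\xi)=1$, which has finitely many solutions.

(b) Take a $4$-cycle $BCB'C'$. On one side put a path of three edges from $C$ to $C'$, consisting of common neighbors of $B,B'$. On the other side put a path of $k=3$ or $4$ edges from $B$ to $B'$, consisting of common neighbors of $C,C'$. Then $\xi=F_k(F_3(\xi))$. The right side has degree greater than one, so there are finitely many solutions.

(c) Join $B$ and $B'$ to each of $C_0,C_1,C_2$, and join $C_1$ to $C_2$. For $i=1,2$, add a path of three edges from $B$ to $B'$ whose two inner vertices are joined to $C_0$ and $C_i$. Every induced cycle through $C_1C_2$ has length $3$ or $5$. By Lemma \ref{even}, $\xi$ takes finitely many values. So does $C_0\cdot C_i$, since $\xi=F_3(C_0\cdot C_i)$.

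(d) Take a triangular prism with a pyramid on each of its three quadrilaterals. Every induced cycle through an edge at an apex has length $3$ or $5$. By Lemma \ref{even}, the products across all diagonals of the quadrilaterals take finitely many values.

In each case, once these products are fixed, the vectors can be placed one at a time with finitely many choices. \qed

\step{Dimension at least 9: the data.}
Let $F\cup a$ and $F\cup a'$ be adjacent simplices. In the Euclidean plane $F^\perp$, the vectors $e_a$ and $e_{a'}$ lie on opposite sides of the line through $\omega_F$. They make angles $\phi_a,\phi_{a'}\in(0,\pi)$ with $\omega_F$, and by (\ref{proj}) these angles depend only on the radii. Let $\psi=\phi_a+\phi_{a'}$.

The number $\cos\psi$ is determined by $b_a\cdot b_{a'}$. Since $a$ and $a'$ lie in the link of any $d-2$ balls of $F$, the claim just proved shows that $\psi$ belongs to a finite set depending only on $d$. As data we take the labelled pairs of adjacent simplices that occur, each with its angle $\psi$. There are finitely many possible data.

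Suppose that two packings have the same data. For a ball $i$ of the first, let $\kappa_i'$ be the curvature of its label in the second. Let $\sigma$ be a simplex of the first. Its vectors span a hyperplane of $\R^{d+2}$ that does not contain $\omega$. A simplex with the same labels occurs in the second packing and has the same Gram matrix. So there is a unique isotropic vector $\omega_\sigma'$, on the same side of this hyperplane as $\omega$, with $b_i\cdot\omega'_\sigma=\kappa_i'$ for all $i\in\sigma$.

For adjacent simplices $F\cup a$ and $F\cup a'$, the two vectors so obtained have the same projection to the span of $F$. Their projections to $F^\perp$ therefore have the same length. Give $e_a,\omega_F,e_{a'}$ the polar angles $0,\phi_a,\psi$. Then these projections have polar angles $\phi_a'$ and $\psi-\phi_{a'}'$, where $\phi'$ is computed from the second set of radii. The two polar angles agree because the data agree.

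Thus $\omega_\sigma'$ does not depend on $\sigma$. It follows that
\[
\kappa_i'/\kappa_i=c_2(|x_i|^2-r_i^2)+c_1\cdot x_i+c_0
\]
for all $i$, with constants $c_0,c_2\in\R$ and $c_1\in\R^d$. The left side is bounded, and every point of $\R^d$ is within a bounded distance of a center. So $c_2=0$ and $c_1=0$, and the radii are proportional. This proves Theorem \ref{finite}.

\section{High dimensions}

\begin{theorem}
If $d>10^5$, no compact packing of $\R^d$ has a largest ball. In particular, none has finitely many sizes.
\end{theorem}

We will find a polyhedron of dimension $k=d-1$ that is bounded by regular simplices and contains a unit ball. Bounds for spherical codes will show that its boundary is too sparse for this.

\step{The polyhedron.}
Let $v$ be a largest ball and $w$ its largest neighbor in the triangulation. Scale so that $\kappa_v=2-2h$ and $\kappa_w=2+2h$, with $0\le h<1$. Put the point of contact at the origin and the center of $v$ at $r_ve$, where $e$ is a unit vector.

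For a ball $a$ in the link of the edge $vw$, the two tangencies give
\[
|x_a|^2-r_a^2=r_a,\qquad \kappa_ax_a=p_a-he,\quad\hbox{with } p_a\in e^\perp\cong\R^k .
\]
Direct substitution gives $|p_a-p_c|\ge2$, with equality for tangent balls. Since $\kappa_a\ge\kappa_w$, it also gives
\[
|p_a|^2=\kappa_a+1-h^2\ge3 .
\]
The point $p_a$ is a positive multiple of the projection of $x_a$ to $e^\perp$. So the simplices of the link become regular $(k-1)$-simplices of edge $2$ whose cones tile $\R^k$. They bound a bounded, star-shaped polyhedron $\Pi$.

If $y=\sum\lambda_ap_a$ is a point of one of these simplices, then for every $z$,
\begin{equation}\label{mean}
\sum\lambda_a|p_a-z|^2=|y-z|^2+2\Big(1-\sum\lambda_a^2\Big)\le|y-z|^2+2 .
\end{equation}
Taking $z=0$ shows that $\Pi$ contains the unit ball about the origin. By continuity, some unit ball $U$ has exactly half its volume in $\Pi$. A hypersurface cutting a convex body in two has area at least the smaller volume divided by the diameter of the body \cite{ls}. Therefore
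\begin{equation}\label{iso}
{\rm area}(\partial\Pi\cap U)\ge\tfrac14{\rm vol}(U).
\end{equation}

\step{Counting simplices.}
Let $M(\ell,s)$ be the largest number of unit vectors in $\R^\ell$ with pairwise products at most $s$. Add balls one at a time to the triangle $vwa$, and apply (\ref{code}) at each step. This shows that the number of simplices of $\partial\Pi$ at a vertex is at most
\[
Z=\frac1{(k-1)!}\prod_{i=2}^kM(k+2-i,1/i).
\]
Let $J=\lceil\sqrt{2k}\,\rceil$. We use two standard estimates, whose proofs we recall.

For $i\le J$ we use a crude form of Rankin's bound \cite{ran}. Let $s\le1/2$ and $c^2=s+1/k$. If $N$ vectors of a code in $\R^k$ have product at least $c$ with a given unit vector, then the square of their sum gives $N^2c^2\le N+N^2s$, so $N\le k$. The corresponding cap, by projection onto its base, occupies a fraction at least $(1-c^2)^{k/2}/(2k)\ge(1-s)^{k/2}/(6k)$ of the sphere. Averaging over caps gives
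\[
M(\ell,s)\le6k^2(1-s)^{-k/2}\qquad(\ell\le k).
\]

For $i>J$ we use Levenshtein's cubic bound \cite{lev}. Here $2\ell s^2+s\le1$, so $\eta=(1+s)/(1+\ell s)$ satisfies $\eta\ge2s$. Sum $(t-s)(t+\eta)^2$ over the products $t$ of all ordered pairs of $N$ code vectors. The sum is at most $N(1-s)(1+\eta)^2$. Since $\sum t\ge0$, $\sum t^3\ge0$ and $\sum t^2\ge N^2/\ell$, it is at least $N^2((2\eta-s)/\ell-\eta^2s)$. Hence
\[
M(\ell,s)\le\frac{\ell(2+(\ell+1)s)}{1-\ell s^2}\le\ell\,\frac{k+3+i}{i}\,e^{2k/i^2}\qquad(\ell=k+2-i,\ s=1/i).
\]
Multiplying these estimates, we obtain for $k\ge10^5$
\[
Z\le(6k^2)^{J-1}J^{k/2}\,k\binom{2k+3}{k}e^{J}\le(17k^2)^J4^kJ^{k/2}\le(5.4\,k^{1/4})^k .
\]
The last step uses $J\le1.42\sqrt k$ and $(17k^2)^{J}\le1.13^k$.

By (\ref{mean}), a simplex that meets $U$ has a vertex within $\sqrt3$ of the center of $U$. The vertices are at least $2$ apart, so there are at most $(1+\sqrt3)^k$ such vertices. Each simplex has area
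\[
\frac{\sqrt k\,2^{(k-1)/2}}{(k-1)!}\le k^{3/2}\Big(\frac{\sqrt2\,e}{k}\Big)^k,
\]
and Stirling's formula gives ${\rm vol}(U)\ge(2\pi e/k)^{k/2}/k$. Thus
\[
\frac{{\rm area}(\partial\Pi\cap U)}{{\rm vol}(U)}\le k^{5/2}\Big(5.4\,(1+\sqrt3)\sqrt{e/\pi}\;k^{-1/4}\Big)^k\le k^{5/2}(0.78)^k<\frac14 .
\]
This contradicts (\ref{iso}) and proves the theorem. We have not tried to optimize the bound $10^5$.

\end{document}
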